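# A short proof of variance reduction by selection in the Thomas–Fermi–von Weizsäcker model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Kniely proved that selecting statistically representative samples of a random lattice reduces the variance of the computed Thomas–Fermi–von Weizsäcker (TFW) energy and creates only a higher-order bias. We give a short proof of their full theorem, including point nuclei and statistics with dependence on all scales. The proof also removes the condition number from their estimates and improves the factor $\delta^{-N}$ to $\delta^{-1}$.

## 1. The theorem

**The model.** Fix $\rho_0,M,\omega_0>0$. Call a measure $m=m_c+\sum_{x\in\mathcal P}c_x\delta_x$ on $\mathbb R^3$ *admissible* if $m_c\ge0$, $0<c_x\le M$, the points of $\mathcal P$ are at least $4\rho_0$ apart, and
$$\|m_c\|_{L^2(B_1(z))}\le M,\qquad m(B_R(z))\ge\omega_0|B_R|\qquad(z\in\mathbb R^3,\ R\ge1/\omega_0).$$
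Assumption (A1) of [FK] implies these conditions. The TFW equations are
$$-\Delta u+\tfrac53u^{7/3}=\phi u,\qquad-\Delta\phi=4\pi(m-u^2).\tag{1}$$

As in [FK], the definition of the model rests on the following theorem of Catto, Le Bris and Lions [CLL, Theorem 6.10].

> If a nonnegative measure $m$ satisfies $\sup_z m(B_1(z))<\infty$ and $\inf_z m(B_R(z))/R\to\infty$ as $R\to\infty$, then (1) has a unique distributional solution with $0\le u\in L^\infty$ and $\phi\in L^1_{\rm uloc}$. Moreover $\inf u>0$.

This statement is qualitative. It gives neither uniformity in $m$ nor any decay estimate. The energy in a bounded Borel set $U$ is
$$E_U[m]=\int_U\Big(|\nabla u|^2+u^{10/3}+\tfrac12(m_c-u^2)\phi\Big)+\sum_{x\in\mathcal P\cap U}c_x\Big(\phi-\frac{c_x}{|\cdot-x|}\Big)(x).$$

**Random nuclei.** Let $F$ be an invertible $3\times3$ matrix and $L\ge2$ an integer. Put $\mathbb L=F\mathbb Z^3$, $Q=F[0,1)^3$ and $\mathbb T=\mathbb R^3/L\mathbb L$. Let $m$ and $\tilde m$ be random admissible measures with $\mathbb L$-invariant laws, such that:

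- restrictions of $m$ to Borel sets at distance at least $r$ are independent;
- $\tilde m$ is $L\mathbb L$-periodic and has the same independence property on $\mathbb T$;
- $m$ and $\tilde m$ have the same law on each translate of $F[0,L/2]^3$.

The effective energy and its representative-volume approximation are
$$E_\infty=\lim_{R\to\infty}R^{-3}E_{[0,R]^3}[m],\qquad E_L=\frac{E_{LQ}[\tilde m]}{L^3|Q|}.$$
Corollary 3 below shows that the limit exists almost surely and is deterministic.

**The statistics.** Let
$$I=\{(n,y):\ n\in\mathbb Z,\ 0\le n\le1+\log_2L,\ y\in2^n\mathbb L\cap LQ\}.$$
We call $n$ the *level* and $y$ the *centre* of an index. Let $\mathcal F=\sum_{(n,y)\in I}\mathcal F_{n,y}$ take values in $\mathbb R^N$. Assume that $\mathcal F_{n,y}$ depends only on $\tilde m$ in $y+C_0(\log_2L)F[-2^n,2^n]^3$ and has components bounded by $C_0(\log L)^{C_0}L^{-3}$. Assume also that
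$$L^{-3}\,\mathrm{Id}\le\operatorname{Var}\mathcal F\le C_0L^{-3}\,\mathrm{Id}.$$
The fraction of the variance of $E_L$ explained by $\mathcal F$ is
$$\rho^2=\frac{\operatorname{Cov}(E_L,\mathcal F)(\operatorname{Var}\mathcal F)^{-1}\operatorname{Cov}(\mathcal F,E_L)}{\operatorname{Var}E_L},$$
with $\rho=0$ if $\operatorname{Var}E_L=0$. *Selection* means conditioning on the event
$$A=\{|\mathcal F-\mathbb E\mathcal F|\le\delta L^{-3/2}\}.$$

Constants $C,c>0$ depend only on $\rho_0,M,\omega_0,F,r,N,C_0$ and may change at each occurrence. We write $a\lesssim b$ for $a\le C(\log_2L)^Cb$.

**Theorem.** *There are constants $C$ and $c_*=c_*(N,C_0)>0$ such that, with $\varepsilon_L=CL^{-3/2}(\log_2L)^C$, the following hold whenever $\varepsilon_L\le\delta\le1$:*

$$\text{(a)}\quad\big|\mathbb E[E_L\mid A]-E_\infty\big|\le L^{-3/2}\,\varepsilon_L/\delta,$$

$$\text{(b)}\quad\operatorname{Var}(E_L\mid A)\le\big(1-(1-\delta^2)\rho^2\big)\operatorname{Var}E_L+L^{-3}\,\varepsilon_L/\delta,$$

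$$\text{(c)}\quad\mathbb P(A)\ge c_*\delta^N.$$

## 2. Previous work and what is new

The selection method is due to Le Bris, Legoll and Minvielle [LLM], following Zunger et al. [Z]. Fischer [F1] analysed it for linear elliptic equations.

For the TFW model, the best previous result, and the only proof we know of, is that of Fischer and Kniely [FK, Theorem 3]. It assumes $\delta^N\ge\varepsilon_L$, and it has $\kappa^{3/2}\delta^{-N}$ in place of $\delta^{-1}$ in (a) and (b). Here $\kappa\ge1$ is the condition number of $\operatorname{Var}(E_L,\mathcal F)$. Our theorem therefore implies theirs, after dividing (b) by $\operatorname{Var}E_L$. They write the constant in (c) as $c(N)$. Its dependence on $C_0$ is unavoidable, because multiplying $\mathcal F$ by a constant amounts to dividing $\delta$ by it.

The proof in [FK] has three parts, and we replace each of them.

1. **Uniform bounds.** Section 5 of [FK] uses finite clusters, a spectral positivity lemma, Solovej's estimates, a regularity bootstrap and Harnack's inequality. We apply one elementary maximum principle three times (Lemma 1).
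2. **Locality.** Section 4 of [FK] extends the weighted estimates of Nazar and Ortner [NO], with cutoffs around the nuclei. We use $\log(u_1/u_2)$ instead of $u_1-u_2$. The singular potentials then disappear, and one divergence identity suffices (Lemma 2).
3. **Probability.** Lemma 7 of [FK] is imported from the conditioning analysis in [F1] and the multilevel normal approximation theorem of [F2]. Limit theorems for ordinary local dependence do not apply directly, since a summand of $\mathcal F$ may depend on the whole sample. We prove everything needed in Sections 5–7, using a Gaussian coupling. Adding independent noise to the energy removes $\kappa$ at no cost, whereas the $\kappa$-free bounds of [F1] lose a power of $L$.

Apart from the well-posedness theorem quoted above, we use only textbook facts.

**Credit for ideas.** Step 1 of Lemma 1 is a variant of Solovej's inequality [S]. Lemma 2 combines the cancellation of cross terms in [CLL, NO], the use of ratios of positive solutions as in [BO], and a Saint-Venant differential inequality as in [T]. Corollary 3 follows [FK].

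Lemma 4 is a short variant of the transport method of Otto–Villani [OV], Ledoux–Nourdin–Peccati [LNP] and Bonis [B]. Our Gaussian change of measure is the closed form of a Hermite series in [B]. Fang and Koike [FaK] applied that method to local dependence and used moments of logarithmic order, as we do; see also [ZX]. The colouring argument in Section 6 is as in Janson [J].

## 3. Uniform bounds

We use the standard interior estimate on a ball $B\subset\mathbb R^3$, with a constant depending on its radius:
$$\|f\|_{L^\infty(B)}+\|f\|_{H^2(B)}\le C\big(\|f\|_{L^1(2B)}+\|\Delta f\|_{L^2(2B)}\big).\tag{2}$$
We also use the following maximum principle.

**(MP)** *If $\Phi$ is bounded and continuous on $\mathbb R^3$, and $\Delta\Phi\ge c_0>0$ on $\{\Phi>t\}$ in the sense of distributions, then $\Phi\le t$.*

Indeed, if $\Phi(z)>t$, then $\Phi-c_0|\cdot-z|^2/12$ attains its maximum in the open set $\{\Phi>t\}$. This is impossible, since it is strictly subharmonic there.

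**Lemma 1.** *For admissible $m$ and every $z\in\mathbb R^3$,*
$$c\le u\le C,\qquad\|\phi\|_{L^2(B_1(z))}+\|u\|_{H^2(B_1(z))}\le C.$$

*Proof.* We first remove the singularities of $\phi$. Let $R=1/\omega_0$, $\chi=\mathbf 1_{B_R}/|B_R|$ and $\Gamma=|x|^{-1}-\chi*|x|^{-1}$. By Newton's theorem, $\Gamma$ vanishes outside $B_R$. Hence
$$\|m*\Gamma\|_{L^2(B_1(z))}\le m(B_{R+1}(z))\,\|\Gamma\|_{L^2}\le C.$$
The function $g=\phi-m*\Gamma$ satisfies
$$\Delta g=4\pi(u^2-m*\chi),\qquad\omega_0\le m*\chi\le C.\tag{3}$$

Next we remove the cusps of $u$. Put $k=\frac12m*e^{-|x|}$. The kernel
$$\Delta\big(\tfrac12e^{-|x|}\big)+\Gamma=\tfrac12e^{-|x|}-\frac{e^{-|x|}}{|x|}+\Gamma$$
is bounded in absolute value by $Ce^{-|x|}$. Thus $0\le k\le C$, $|\nabla k|\le C$ and $|\Delta k+m*\Gamma|\le C$. By (1), the function $v=\log u-k$ satisfies
$$\Delta v=\tfrac53u^{4/3}-g-|\nabla v+\nabla k|^2+O(1),\tag{4}$$
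where $|O(1)|\le C$.

By (2) and the qualitative properties of $(u,\phi)$, both $g$ and $v$ are bounded, continuous and in $H^2_{\rm loc}$. So (MP) applies to each function $\Phi$ below. We now make their bounds independent of $m$.

*Step 1.* Let $w=e^{4v/3}$, so that $w\le u^{4/3}\le Cw$. Since $|\nabla v+\nabla k|^2\le\frac43|\nabla v|^2+C$,
$$\Delta w=\tfrac43w\big(\Delta v+\tfrac43|\nabla v|^2\big)\ge\tfrac43w\big(\tfrac53w-g-C\big).$$
For $\Phi=w-g$, equation (3) gives
$$\Delta\Phi\ge\tfrac43w\big(\Phi+\tfrac23w-C\sqrt w-C\big)+4\pi\omega_0\ge\tfrac43w(\Phi-C)+4\pi\omega_0.$$
By (MP), $e^{4v/3}\le g+C$. In particular $g\ge-C$.

*Step 2.* Let $\Phi=-v-\mu g$ with $\mu>0$. By (3), (4) and Step 1,
$$\Delta\Phi\ge(4\pi\mu\omega_0-C)-\tfrac53u^{4/3}-4\pi\mu u^2.$$
Fix $\mu$ so that the bracket equals $2$. On $\{\Phi>t\}$ we have $v<-t-\mu g\le C-t$, so $u\le Ce^{-t}$. Hence $\Delta\Phi\ge1$ there if $t$ is a large enough constant. By (MP), $-v\le\mu g+C$.

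*Step 3.* Let $\Phi=g-v$. By (3) and (4),
$$\Delta\Phi\ge g+4\pi u^2-\tfrac53u^{4/3}-C\ge g-C.$$
Step 2 gives $\Phi\le(1+\mu)g+C$, so $\Delta\Phi\ge1$ wherever $\Phi$ exceeds a large constant. By (MP), $g\le v+C$.

Steps 1 and 3 give $e^{4v/3}\le v+C$, which bounds $v$ both above and below. Consequently $c\le u\le C$ and $|g|\le C$. This bounds $\phi=g+m*\Gamma$ in $L^2(B_1(z))$. Then (1) and (2) bound $u$ in $H^2(B_1(z))$. ∎

## 4. Locality

**Lemma 2.** *If $m$ is admissible and $U$ lies in a translate of $Q$, then $|E_U[m]|\le C$. If admissible $m_1,m_2$ agree on $B_\ell(y)$, then*
$$\big|E_{y+Q}[m_1]-E_{y+Q}[m_2]\big|\le Ce^{-c\ell}.$$

*Proof.* Lemma 1 bounds the integral in $E_U$. For $x\in\mathcal P$, the function $\phi-c_x/|\cdot-x|$ has Laplacian $4\pi(u^2-m_c)$ in $B_{2\rho_0}(x)$, so (2) bounds its value at $x$. There are at most $C$ nuclei in $U$. This proves the first claim.

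For the second claim we may therefore assume that $\ell$ is large, and we take $y=0$. Put
$$h=\log(u_1/u_2),\quad\psi=\phi_1-\phi_2,\quad a=u_1u_2,\quad q=\tfrac53\big(u_1^{4/3}-u_2^{4/3}\big).$$
By Lemma 1, $c\le a\le C$, $|h|\le C$, $|q|\le C|h|$ and $q\sinh h\ge ch^2$.

We have $a\nabla h=u_2\nabla u_1-u_1\nabla u_2$ and $u_1^2-u_2^2=2a\sinh h$. So (1) gives, in $B_\ell$,
$$\operatorname{div}(a\nabla h)=a(q-\psi),\qquad\Delta\psi=8\pi a\sinh h.\tag{5}$$
Both $h$ and $\psi$ belong to $H^2_{\rm loc}(B_\ell)$. For $\tau>0$, define
$$J=(\sinh h-\tau\psi)\,a\nabla h+\frac{\psi\nabla\psi}{8\pi},\qquad\mathcal E=h^2+|\nabla h|^2+\psi^2+|\nabla\psi|^2.$$
When we compute $\operatorname{div}J$ from (5), the two terms $\pm a\psi\sinh h$ cancel:
$$\operatorname{div}J=a\cosh h\,|\nabla h|^2+\frac{|\nabla\psi|^2}{8\pi}+aq\sinh h+\tau a\psi^2-\tau a\big(\nabla\psi\cdot\nabla h+q\psi\big).$$
The last bracket is at most $\frac12(|\nabla\psi|^2+|\nabla h|^2+q^2+\psi^2)$. Hence, for a small constant $\tau$,
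$$\operatorname{div}J\ge c\,\mathcal E,\qquad|J|\le C\mathcal E.$$

By the divergence theorem, $\Theta(s)=\int_{B_s}\mathcal E$ satisfies $\Theta(s)\le C\Theta'(s)$ for almost every $s<\ell$. Lemma 1, (2) and (5) give $\Theta(\ell-2)\le C\ell^3$. Therefore
$$\Theta(s)\le C\ell^3e^{-c(\ell-s)}\qquad(s\le\ell-2).$$

Let $B$ be a fixed ball about $0$ containing $\overline Q$. Then $\int_{2B}\mathcal E\le Ce^{-c\ell}$, and (2) and (5) give $\|\psi\|_{L^\infty(B)}\le Ce^{-c\ell}$. Moreover,
$$\nabla(u_1-u_2)=u_1\nabla h+(e^h-1)\nabla u_2.$$
Lemma 1 and the embedding $H^1(B)\subset L^4(B)$ therefore give
$$\|u_1-u_2\|_{H^1(B)}\le C\|h\|_{H^1(B)}\le Ce^{-c\ell}.$$
The two measures agree in $Q$, so the self-potentials cancel in the energy difference. By Lemma 1 and Cauchy–Schwarz, that difference is at most $C\|u_1-u_2\|_{H^1(B)}+C\|\psi\|_{L^\infty(B)}$. ∎

**Corollary 3.** *(i) Up to an error of at most $CL^{-3}$, the energy $E_L$ is a sum over $y\in\mathbb L\cap LQ$ of terms bounded by $CL^{-3}$, where the term at $y$ depends only on $\tilde m$ in $B_{C\log_2L}(y)$.*

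*(ii) The limit $E_\infty$ exists almost surely, is deterministic, and satisfies $|\mathbb EE_L-E_\infty|\le Ce^{-cL}$.*

*Proof.* Let $e_y[m]=E_{y+Q}[m]/|Q|$. Define $e_y^\ell[m]$ in the same way after replacing $m$ by Lebesgue measure outside $B_\ell(y)$. Every ball of radius $R$ contains a ball of radius $R/3$ lying entirely inside or entirely outside $B_\ell(y)$. So the modified measure is admissible, with constants independent of $y$ and $\ell$. Lemma 2 gives
$$|e_y^\ell|\le C,\qquad|e_y-e_y^\ell|\le Ce^{-c\ell}.\tag{6}$$
Since $E_L=L^{-3}\sum_ye_y[\tilde m]$, taking $\ell=C\log_2L$ proves (i).

For fixed $\ell$, the variables $e_y^\ell[m]$ are i.i.d. on each coset of a sufficiently sparse sublattice of $\mathbb L$. They therefore obey the strong law of large numbers. Cells meeting the boundary of $[0,R]^3$ contribute $O(R^2)$ to its energy. Letting $R\to\infty$ and then $\ell\to\infty$ gives $E_\infty=\mathbb Ee_0[m]$ almost surely.

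By stationarity, $\mathbb EE_L=\mathbb Ee_0[\tilde m]$. For $\ell=cL$ with $c$ small, $e_0^\ell[m]$ and $e_0^\ell[\tilde m]$ have the same law. Now (6) proves (ii). ∎

## 5. A Gaussian coupling

For a random vector or matrix $\xi$, let $|\xi|$ be its Euclidean norm, and write
$$\|\xi\|_p=(\mathbb E|\xi|^p)^{1/p},\qquad\|\xi\|_*=\sup_{p\ge1}p^{-1/2}\|\xi\|_p.$$
This is the sub-Gaussian norm. Expanding the exponential and using $j!\ge(j/e)^j$ shows that, for $s\ge0$,
$$\mathbb Ee^{s|\xi|^2}\le2\qquad\text{if }s\|\xi\|_*^2\le\frac1{4e}.\tag{7}$$

**Lemma 4.** *Let $S=\sum_iX_i$ be a finite sum of bounded, centred random vectors in $\mathbb R^{N+1}$. Let $Z_i$ be bounded random vectors such that $X_i$ is independent of $S-Z_i$. Put $T=\sum_iX_iZ_i^{\mathsf T}$, and suppose that*
$$\|T-\mathrm{Id}\|_*+\sum_i\|X_i\|_\infty\|Z_i\|_*^2\le\eta,\qquad0<\eta\le\tfrac12.$$
*Then, on an extended probability space, there is a standard Gaussian vector $G'$ with*
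$$\|S-G'\|_p\le Cp^2\eta\log(1/\eta)\qquad\text{for all }p\ge1.$$

*Proof.* Let $G$ be a standard Gaussian vector independent of all the $X_i$ and $Z_i$. For $\eta\le\theta\le\pi/2$, put
$$S_\theta=S\cos\theta+G\sin\theta,\qquad t=\cot\theta,\qquad v_\theta(x)=\mathbb E[\partial_\theta S_\theta\mid S_\theta=x].$$
We show that the velocity $v_\theta$ is small, and then follow its flow.

*Step 1: one summand.* Fix $i$, and set $\alpha=tZ_i\cdot G$, $\beta=t^2|Z_i|^2/2$ and $z=t\|Z_i\|_*$. For every $q\ge1$ we have $\|\alpha\|_q\le qz$ and $\|\beta\|_q\le qz^2$. We claim that
$$\big\|\mathbb E[X_i(1-\alpha)\mid S_\theta]\big\|_p\le Cp^2z^2\|X_i\|_\infty.\tag{8}$$
If $pz\ge1/5$, this follows from $\|1-\alpha\|_p\le1+pz\le30p^2z^2$.

Suppose that $pz<1/5$. In the integral over $G$, the weight $e^{-\alpha-\beta}$ shifts $G$ to $G-tZ_i$. So for bounded measurable $f$, independence gives
$$\mathbb E\big[X_ie^{-\alpha-\beta}f(S_\theta)\big]=\mathbb E\big[X_if\big((S-Z_i)\cos\theta+G\sin\theta\big)\big]=0.$$
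We may therefore replace $1-\alpha$ in (8) by $1-\alpha-e^{-\alpha-\beta}$. By Taylor's formula,
$$|1-\alpha-e^{-\alpha-\beta}|\le\beta+(\alpha+\beta)^2(1+e^{-\alpha-\beta}).$$
Integrating over $G$ and using (7), we get
$$\mathbb Ee^{-2p(\alpha+\beta)}\le\mathbb Ee^{2p^2t^2|Z_i|^2}\le2.$$
Hölder's inequality now gives
$$\|1-\alpha-e^{-\alpha-\beta}\|_p\le\|\beta\|_p+3\|\alpha+\beta\|_{4p}^2\le Cp^2z^2.$$
This proves (8).

*Step 2: the velocity.* Summing (8) over $i$ gives
$$\big\|\mathbb E[S-tTG\mid S_\theta]\big\|_p\le Cp^2t^2\eta.$$
By independence, $\|(T-\mathrm{Id})G\|_p\le Cp\eta$. Since $\partial_\theta S_\theta=-(S-tG)\sin\theta$, we obtain
$$\|v_\theta(S_\theta)\|_p\le Cp^2\eta\,(t+t^2)\sin\theta\le Cp^2\eta/\theta.\tag{9}$$

*Step 3: the flow.* We have
$$v_\theta(x)=\frac{x\cos\theta-\mathbb E[S\mid S_\theta=x]}{\sin\theta}.$$
The conditional law here is the law of $S$ reweighted by $\exp\big(-|x-S\cos\theta|^2/(2\sin^2\theta)\big)$. Its mean is smooth in $(\theta,x)$. The $x$-derivative of the mean is $\cos\theta/\sin^2\theta$ times the conditional covariance, which is bounded because $S$ is bounded.

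Thus $v_\theta$ is smooth and uniformly Lipschitz in $x$ for $\theta\in[\eta,\pi/2]$. Let $\Psi_\theta$ be the flow map of $\dot x=v_\theta(x)$ from time $\theta$ to time $\pi/2$. It is a diffeomorphism, and $\partial_\theta\Psi_\theta+(D\Psi_\theta)v_\theta=0$. Hence, for $f\in C_c^\infty$,
$$\frac d{d\theta}\mathbb Ef(\Psi_\theta(S_\theta))=\mathbb E\big[\nabla(f\circ\Psi_\theta)(S_\theta)\cdot\big(\partial_\theta S_\theta-v_\theta(S_\theta)\big)\big]=0.$$
So $\Psi_\theta(S_\theta)$ has the law of $S_{\pi/2}=G$ for every $\theta$.

Set $G'=\Psi_\eta(S_\eta)$. The trajectory $\theta\mapsto\Psi_\theta^{-1}(G')$ runs from $S_\eta$ to $G'$, and at time $\theta$ it has the law of $S_\theta$. By Minkowski's inequality and (9),
$$\|S_\eta-G'\|_p\le\int_\eta^{\pi/2}\|v_\theta(S_\theta)\|_p\,d\theta\le Cp^2\eta\log(1/\eta).$$
Finally,
$$(S-G')\cos\eta=(S_\eta-G')-G\sin\eta+(1-\cos\eta)G',$$
and the last two terms have $L^p$ norm at most $C\sqrt p\,\eta$. ∎

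## 6. Multilevel sums

Attach independent fair signs $\sigma_y=\pm1$ to the $L^3$ lattice points of $\mathbb T$, independently of $\tilde m$. For $U\subset\mathbb T$, let $\mathcal G(U)$ be the $\sigma$-algebra generated by $\tilde m|_U$ and the signs in $U$. Sets at distance at least $r$ have independent $\sigma$-algebras.

For $i=(n,y)\in I$, let $D_i\subset\mathbb T$ be the ball of radius $\lambda2^n$ about $y$. Here $\lambda=C\log_2L\ge r$, with $C$ large. The ball at the top level is then all of $\mathbb T$. Call $\sum_{i\in I}X_i$ a *multilevel sum* if
$$\mathbb EX_i=0,\qquad|X_i|\lesssim L^{-3/2},\qquad X_i\text{ is }\mathcal G(D_i)\text{-measurable}.$$
We have three examples:
$$W=L^{3/2}(\mathcal F-\mathbb E\mathcal F),\qquad X=L^{3/2}(E_L-\mathbb EE_L),\qquad\zeta=L^{-3/2}\sum_y\sigma_y.\tag{10}$$
For $X$, use Corollary 3(i), placing the local terms at level $0$ and the error at the top level.

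From now on we assume that $L$ exceeds a large constant. Smaller $L$ are excluded by the hypothesis $\varepsilon_L\le1$, once the constant in $\varepsilon_L$ is large.

**Lemma 5.** *Every multilevel sum $S$ satisfies $\|S\|_*\lesssim1$. If $S$ takes values in $\mathbb R^{N+1}$ and $\operatorname{Var}S=\mathrm{Id}$, then $S$ can be coupled with a standard Gaussian vector $G'$ so that $\|S-G'\|_p\lesssim p^2L^{-3/2}$ for all $p\ge1$.*

*Proof.* All counting below uses one fact: a ball of radius $s$ in $\mathbb T$ contains at most $C(1+s/2^n)^3$ centres of level $n$.

We first show that any bounded, centred, $\mathcal G(4D_i)$-measurable variables $\xi_i$ satisfy
$$\Big\|\sum_i\xi_i\Big\|_*^2\lesssim\sum_i\|\xi_i\|_*^2.\tag{11}$$
For independent variables this is the sub-Gaussian form of Hoeffding's inequality [V, Proposition 2.6.1], applied to each component. In general, each ball $4D_i$ is within distance $r$ of $\lesssim1$ balls $4D_j$ of its own level, and there are $\lesssim1$ levels. Greedy colouring thus splits $I$ into $\lesssim1$ classes, in each of which these balls are at mutual distance at least $r$. The variables in one class are mutually independent, since each is independent of all the others together. The triangle inequality over the classes proves (11).

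Since $|I|\le CL^3$, inequality (11) gives $\|S\|_*\lesssim1$.

Now let $\operatorname{Var}S=\mathrm{Id}$. Write $i\sim j$ if $\operatorname{dist}(D_i,D_j)<r$, and put $Z_i=\sum_{j\sim i}X_j$. Then $X_i$ is independent of $S-Z_i$, and $T=\sum_iX_iZ_i^{\mathsf T}$ has mean $\operatorname{Var}S=\mathrm{Id}$.

Order $I$ linearly by nondecreasing level, and let $d_i=\#\{j\le i:j\sim i\}$. Level $n$ has at most $CL^32^{-3n}$ indices, and each of them has $d_i\lesssim2^{3n}$. Hence
$$\#\{(i,j):i\sim j\}\le2\sum_id_i\lesssim L^3.$$
Applying (11) to each $Z_i$ gives
$$\sum_i\|X_i\|_\infty\|Z_i\|_*^2\lesssim L^{-9/2}\,\#\{(i,j):i\sim j\}\lesssim L^{-3/2}.$$

To estimate $T$, group its terms by their larger index:
$$T=\sum_iT_i,\qquad T_i=X_iX_i^{\mathsf T}+X_iU_i^{\mathsf T}+U_iX_i^{\mathsf T},\qquad U_i=\sum_{j<i,\ j\sim i}X_j.$$
The balls $D_j$ occurring in $U_i$ lie in $4D_i$, so $T_i$ is $\mathcal G(4D_i)$-measurable. By (11), $\|U_i\|_*^2\lesssim L^{-3}d_i$, and hence $\|T_i\|_*^2\lesssim L^{-6}d_i$. Applying (11) to $T_i-\mathbb ET_i$ gives
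$$\|T-\mathrm{Id}\|_*^2\lesssim L^{-6}\sum_id_i\lesssim L^{-3}.$$
Lemma 4 therefore applies with $\eta=CL^{-3/2}(\log_2L)^C$. ∎

## 7. Proof of the theorem

**Adding noise.** With the notation (10), we have $A=\{|W|\le\delta\}$. Put $V=X+\zeta$. The variable $\zeta$ has mean $0$ and variance $1$, and is independent of $(X,W)$.

Let $\Sigma=\operatorname{Var}W$, so that $\mathrm{Id}\le\Sigma\le C_0\,\mathrm{Id}$. Put $b=\Sigma^{-1}\operatorname{Cov}(W,X)$. Then $V-b\cdot W$ is uncorrelated with $W$, and
$$|b|^2\le b\cdot\Sigma b=\rho^2\operatorname{Var}X,\qquad s^2:=\operatorname{Var}(V-b\cdot W)=1+(1-\rho^2)\operatorname{Var}X.\tag{12}$$
Lemma 5 gives $|b|\lesssim1$ and $s\lesssim1$, while the noise ensures that $s\ge1$. Consequently
$$S=\big((V-b\cdot W)/s,\ \Sigma^{-1/2}W\big)$$
is a multilevel sum with identity covariance.

**Coupling.** Apply Lemma 5 to $S$ with $p=3N\log_2L$, and undo the linear change of variables. We obtain a centred Gaussian vector $(V',W')$ with the same covariance as $(V,W)$, and a number $\gamma$, such that
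$$\|(V,W)-(V',W')\|_p\le\gamma/2,\qquad L^{-3/2}\le\gamma\lesssim L^{-3/2}.$$
We may take $\varepsilon_L\ge\gamma$, so that $\gamma\le\delta\le1$. Define
$$A'=\{|W'|\le\delta\},\qquad H=\big\{\big||W'|-\delta\big|\le\gamma\big\},\qquad\mathcal B=\{|(V,W)-(V',W')|>\gamma\}.$$
By Markov's inequality, $\mathbb P(\mathcal B)\le2^{-p}=L^{-3N}$.

The density of $W'$ is at most $1$ everywhere, and at least $(2\pi C_0)^{-N/2}e^{-1/2}$ on the unit ball. Thus, for some $c_*=c_*(N,C_0)>0$,
$$2c_*\delta^N\le\mathbb P(A')\le C\delta^N,\qquad\mathbb P(H)\le C\gamma\delta^{N-1}.\tag{13}$$

**Comparing moments.** Outside $\mathcal B$, the events $A$ and $A'$ can differ only on $H$. So for $k=0,1,2$, outside $\mathcal B$,
$$\big|V^k\mathbf 1_A-(V')^k\mathbf 1_{A'}\big|\le C\big(1+(V')^2\big)\big(\gamma\mathbf 1_{A'}+\mathbf 1_H\big).$$
On $A'\cup H$ we have $\mathbb E[(V')^2\mid W']=s^2+(b\cdot W')^2\lesssim1$. By (13), the right side therefore has expectation $\lesssim\gamma\delta^{N-1}$.

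Since $\|V\|_4+\|V'\|_4\lesssim1$, Cauchy–Schwarz shows that $\mathcal B$ contributes $\lesssim L^{-3N/2}\le\gamma\delta^{N-1}$. Hence
$$\big|\mathbb E[V^k\mathbf 1_A]-\mathbb E[(V')^k\mathbf 1_{A'}]\big|\lesssim L^{-3/2}\delta^{N-1}\qquad(k=0,1,2).\tag{14}$$

**Conclusion.** If the constant in $\varepsilon_L$ is large enough, then $\delta\ge\varepsilon_L$ makes the error in (14) at most $c_*\delta^N$. The case $k=0$ and (13) give $\mathbb P(A)\ge c_*\delta^N$. This is (c).

For the Gaussian vector, symmetry and (12) give
$$\mathbb E[V'\mid A']=0,\qquad\mathbb E[(V')^2\mid A']\le s^2+\delta^2|b|^2\le1+\big(1-(1-\delta^2)\rho^2\big)\operatorname{Var}X.$$
These conditional moments are $\lesssim1$. So (14) and (c) imply
$$\big|\mathbb E[V^k\mid A]-\mathbb E[(V')^k\mid A']\big|\lesssim L^{-3/2}/\delta\qquad(k=1,2).$$

The noise now drops out exactly. By independence, $\mathbb E[V\mid A]=\mathbb E[X\mid A]$ and $\mathbb E[V^2\mid A]=\mathbb E[X^2\mid A]+1$. Enlarging the constant in $\varepsilon_L$ if necessary, we obtain
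$$|\mathbb E[X\mid A]|\le\frac{\varepsilon_L}{2\delta},\qquad\operatorname{Var}(X\mid A)\le\mathbb E[X^2\mid A]\le\big(1-(1-\delta^2)\rho^2\big)\operatorname{Var}X+\frac{\varepsilon_L}\delta.$$
Recall that $X=L^{3/2}(E_L-\mathbb EE_L)$. The second inequality is (b), and the first, together with Corollary 3(ii), gives (a). ∎
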